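\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\dimP}{\dim_{\mathrm{P}}}

\title[Weights of Steinhaus Triangles]{The Weight Distribution of Steinhaus Triangles and Linear Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of ones in a Steinhaus triangle, the array generated by a binary word under Pascal's rule modulo two. We show that the number of triangles of size $n$ with density of ones close to $\rho$ grows like $2^{n(1-\sqrt{\tau})}$, where $\tau=\max\{1-2\rho,6\rho-3\}$, and that a square root law of this kind holds for all indecomposable linear cellular automata over prime fields. We also determine the multifractal spectrum of the limiting density in infinite Steinhaus triangles. It is given by a conditional variational principle over ergodic measures, and it is a singular function.
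\end{abstract}

\maketitle

\section{Introduction}

Suppose we write down a binary word $x=(x_0,\dots,x_{n-1})$, place beneath each pair of neighbouring digits their sum modulo two, and repeat until a single digit remains. The resulting array,
\begin{equation}
x_{a,0}:=x_a,\qquad x_{a,b+1}:=x_{a,b}+x_{a+1,b}\pmod 2,
\end{equation}
is the \emph{Steinhaus triangle} of $x$. Its \emph{weight} is the number of ones it contains, and its \emph{density} $\rho_n(x)$ is the weight divided by $n(n+1)/2$. Steinhaus \cite{Steinhaus} asked whether the density can equal $1/2$ whenever the number of entries is even, and Harborth \cite{Harborth} showed that it can. The wider problem is to find the weight distribution, that is, to say how many of the $2^n$ triangles there are of each weight.

Near the ends of its range the distribution is well understood. The largest density is asymptotically $2/3$ \cite{Harborth}, and the few smallest and largest weights were studied by Chang \cite{Chang} and by Brunat and Maureso \cite{BM1}. Malyshev and Kutyreva \cite{MK} described the distribution of the weights below $kn$, for any fixed $k$, by showing that every such triangle contains a triangle of zeros of size $n-O_k(1)$ (see also \cite{Malyshev}).

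Between these ends the problem has remained open (see the discussion in \cite{BM2}). Almost all triangles have density close to $1/2$, but we know of no other $\rho\in(0,2/3)$ for which the exponential growth rate of the number of triangles with density close to $\rho$ has been found. One difficulty is that quite different mechanisms can alter the density at the same cost.

\begin{example}[Two Families of Light Triangles]\label{two families}
Choose $x$ at random among the words whose second half vanishes. One quarter of the triangle is then a solid block of zeros, and the density is close to $3/8$. Now choose $x$ at random among the words which vanish at every even position. This forces $x_{a,b}=0$ whenever $a$ and $b$ are both even. The forced zeros are now spread evenly over the triangle, yet the density is again close to $3/8$. Each family has about $2^{n/2}$ members.
\end{example}

We shall find the growth rate for every $\rho$. In particular, both families in Example \ref{two families} have the largest possible exponential size. The same method applies to linear cellular automata over any prime field.

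We shall also study infinite triangles. Here $\rho_n(x)$ is a Birkhoff average for the commuting maps $\sigma$ and $1+\sigma$, where $\sigma$ is the shift on binary sequences. This is the one-sided form of Ledrappier's system \cite{Ledrappier}. For the shift alone, the dimension of a level set of Birkhoff averages is a concave function of the level, given by a conditional variational principle \cite{FFW}. For the commuting maps $\times2$ and $\times3$ of the circle, Usuki \cite{Usuki} bounded the dimension of sets of badly distributed orbits with the help of Rudolph's theorem \cite{Rudolph}, that Lebesgue measure is the only ergodic measure of positive entropy. For Ledrappier's system the analogue of Rudolph's theorem holds only under further hypotheses \cite{HMM,Einsiedler}. Indeed, the second family in Example \ref{two families} leads to one of the exceptional invariant measures which go back to Kitchens and Schmidt \cite{KS}, and Einsiedler \cite{Einsiedler} developed their construction to obtain invariant sets of every possible entropy.

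In this paper we shall find the sharp relation between the entropy and the density of an ergodic measure for Ledrappier's system, and show that it gives the dimension of the set of sequences with a prescribed limiting density. The relation is expressed by the probability of success under bold play, in the gambling problem of Dubins and Savage \cite{DS}.

\section{Notation and statement of results}

Let $p$ be a prime and $\F$ the field with $p$ elements. All logarithms and entropies are taken to base $p$. We give $\Sigma:=\F^{\N}$ the usual ultrametric in which cylinders of length $n$ have diameter $p^{-n}$, and write $\dimH$ and $\dimP$ for Hausdorff and packing dimension. We let $\sigma$ denote the left shift and $x_{<n}$ the word formed by the first $n$ digits of $x$. A word is regarded as a member of $\Sigma$ by appending zeros. We identify $x\in\Sigma$ with the linear functional on $\F[t]$ given by $x(t^i):=x_i$.

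\begin{defn}[Indecomposable Rules]
A polynomial $\Phi=\sum_{e\in E}c_et^e\in\F[t]$ of degree $d\geq1$, with all $c_e\neq0$, is an \emph{indecomposable rule} if $0\in E$ and $\gcd E=1$. The associated linear cellular automaton is $\Phi(\sigma):\Sigma\to\Sigma$.
\end{defn}

Every polynomial with at least two terms has the form $t^j\Phi(t^k)$ with $\Phi$ indecomposable. Up to a shift, its automaton consists of $k$ interleaved copies of $\Phi(\sigma)$.

Fix an indecomposable rule $\Phi$ and a function $f:\F\to\R$, with mean value $\bar f$. We define
\begin{gather*}
x_{a,b}:=x(t^a\Phi^b)=(\Phi(\sigma)^bx)_a,\qquad T_n:=\{(a,b)\in\N^2:a+db<n\},\\
A_nf(x):=\frac1{|T_n|}\sum_{(a,b)\in T_n}f(x_{a,b}).
\end{gather*}
Thus $T_n$ is the set of cells of the space-time diagram which are determined by $x_{<n}$, and $|T_n|=n^2/2d+O(n)$. For fixed $L$, each translate of $T_{n-L+1}$ by a member of $T_L$ lies in $T_n$ and misses only $O_L(n)$ of its cells. Hence, uniformly in $x$,
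\begin{equation}\label{windows}
A_nf(x)=\frac1{|T_{n-L+1}|}\sum_{(a,b)\in T_{n-L+1}}A_Lf(\sigma^a\Phi(\sigma)^bx)+O_L(1/n).
\end{equation}
It follows that the numbers $\beta_n:=\max A_nf$ converge to their infimum, which we call $\alpha_{\max}$. Likewise $\min A_nf$ converges to a limit $\alpha_{\min}$. Since $A_nf$ has mean $\bar f$ on $\F^n$, we have $\alpha_{\min}\leq\bar f\leq\alpha_{\max}$. For $\alpha\in[\alpha_{\min},\alpha_{\max}]$ we let
\[
\tau(\alpha):=\begin{cases}(\alpha-\bar f)/(\alpha_{\max}-\bar f)&\text{if }\alpha>\bar f,\\ 0&\text{if }\alpha=\bar f,\\ (\bar f-\alpha)/(\bar f-\alpha_{\min})&\text{if }\alpha<\bar f,\end{cases}
\]
and define
\begin{align*}
N_n(\alpha,\epsilon)&:=\#\{x\in\F^n:|A_nf(x)-\alpha|<\epsilon\},\\
J^*(\alpha)&:=\{x\in\Sigma:\text{some subsequence of }(A_nf(x))_n\text{ converges to }\alpha\}.
\end{align*}

\begin{theorem}\label{main}
Let $\Phi$ be an indecomposable rule over $\F$ and let $f:\F\to\R$. For every $\alpha\in[\alpha_{\min},\alpha_{\max}]$ we have
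\begin{align*}
\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{\log N_n(\alpha,\epsilon)}n
&=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{\log N_n(\alpha,\epsilon)}n\\
&=\dimH J^*(\alpha)=1-\sqrt{\tau(\alpha)}.
\end{align*}
\end{theorem}

By the \emph{Steinhaus case} we shall mean that $p=2$, $\Phi=1+t$ and $f$ is the indicator function of the digit $1$, so that $A_nf=\rho_n$.

\begin{theorem}\label{weights}
In the Steinhaus case $[\alpha_{\min},\alpha_{\max}]=[0,2/3]$ and
\[
\tau(\rho)=\max\{1-2\rho,\,6\rho-3\}.
\]
Moreover,
\begin{align*}
\#\{x\in\F^n:\rho_n(x)\leq\rho\}&=2^{n(1-\sqrt{1-2\rho})+o(n)}&&\text{for }0<\rho\leq1/2,\\
\#\{x\in\F^n:\rho_n(x)\geq\rho\}&=2^{n(1-\sqrt{6\rho-3})+o(n)}&&\text{for }1/2\leq\rho<2/3.
\end{align*}
\end{theorem}

\begin{proof}
Clearly $\alpha_{\min}=0$ and $\alpha_{\max}\leq\beta_2=2/3$. Every row generated by $011011\cdots$ is a shift of that sequence, so $\alpha_{\max}=2/3$. This gives the formula for $\tau$. The upper estimates follow from Theorem \ref{main} by covering $[0,\rho]$ or $[\rho,2/3]$ with finitely many short open intervals. The lower estimates follow by applying Theorem \ref{main} at interior points of these intervals which approach $\rho$.
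\end{proof}

If we ask that the densities converge, the answer changes.

\begin{defn}[The Bold Play Function]
We let $Q:[0,1]\to[0,1]$ be the unique continuous function satisfying
\begin{equation}\label{Q equation}
Q(\delta)=\begin{cases}\frac14Q(2\delta)&\text{if }\delta\leq\frac12,\\[2pt] \frac14+\frac34Q(2\delta-1)&\text{if }\delta\geq\frac12.\end{cases}
\end{equation}
\end{defn}

Thus $Q(\delta)$ is the chance that a gambler who plays boldly, and wins each bet with probability $1/4$, turns a fortune $\delta$ into a fortune $1$. The function $Q$ is an increasing homeomorphism of $[0,1]$ whose derivative vanishes almost everywhere \cite[Sections 7 and 31]{Billingsley}, and so the same is true of $Q^{-1}$.

In the Steinhaus case we let $J(\rho):=\{x\in\Sigma:\lim_n\rho_n(x)=\rho\}$. We let $\mathcal E$ denote the set of Borel probability measures on $\Sigma$ which are invariant and ergodic for the joint action of $\sigma$ and $1+\sigma$, and write $[1]:=\{x:x_0=1\}$.

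\begin{theorem}\label{spectrum}
In the Steinhaus case, for every $\rho\in[0,2/3]$ we have
\begin{align*}
\dimH J(\rho)=\dimP J(\rho)&=\max\{h_\mu(\sigma):\mu\in\mathcal E,\ \mu([1])=\rho\}\\
&=1-Q^{-1}(\tau(\rho)).
\end{align*}
\end{theorem}

Ergodicity cannot be dropped here. We have $\dimH J(3/8)=1/2$, whereas a suitable mixture of the uniform measure and the point mass at zero has density $3/8$ and entropy $3/4$. We illustrate the theorems with three examples.

\begin{example}[Odd Moduli]
Let $p$ be odd, $\Phi=1+t$, and let $f$ be the indicator function of the non-zero digits. A constant non-zero sequence shows that $\alpha_{\max}=1$. The exponent in Theorem \ref{main} is therefore $1-\sqrt{1-p\alpha/(p-1)}$ for $\alpha\leq1-1/p$, and $1-\sqrt{1-p(1-\alpha)}$ for $\alpha\geq1-1/p$.
\end{example}

\begin{example}[Binary Rules]
When $p=2$ and $\rho\leq1/2$, the exponent for density $\rho$ is $1-\sqrt{1-2\rho}$ for every indecomposable rule. For $\Phi=1+t+t^2$, which is Rule 150, it is $1-\sqrt{|1-2\rho|}$ for all $\rho\in[0,1]$.
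\end{example}

\begin{example}[Limits and Accumulation Points]
In the Steinhaus case we have $\tau(9/32)=7/16=Q(3/4)$. Hence $\dimH J(9/32)=1/4$, while $\dimH J^*(9/32)=1-\sqrt7/4>1/3$.
\end{example}

It remains to prove Theorems \ref{main} and \ref{spectrum}. The upper bounds occupy Sections \ref{upper finite} and \ref{upper level}, and the lower bounds Section \ref{lower}. We start from the identity $\Phi(t)^p=\Phi(t^p)$, the familiar source of self-similarity in linear automata \cite{Willson}, which splits a triangle into smaller interleaved triangles. In Section \ref{upper finite} we take a family of words which is extremal for a penalised form of the desired inequality. Extremality forces the smaller triangles to be almost independent, although they satisfy a linear relation. After a little conditioning, each cell is then either constant or almost uniform, and the constant cells can be counted by linear algebra. In Section \ref{upper level} we repeat the splitting. The entropy deficiency behaves like the fortune of a gambler, and we work at a scale where the bets have become small.

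Several ingredients have precedents. That addition drives conditional entropies over a prime field towards $0$ or $1$ is the polarization principle of Ar{\i}kan \cite{Arikan} and of \c{S}a\c{s}o\u{g}lu, Telatar and Ar{\i}kan \cite{STA}. The use of an extremiser of a penalised entropy functional is in the spirit of Gowers, Green, Manners and Tao \cite{GGMT}. For the lower bounds we insert long prescribed blocks, as in \cite[Section 2]{Usuki}, and we use subgroups of the kind found in \cite{KS,Einsiedler} together with Misiurewicz's averaging argument \cite{Misiurewicz}.

\section{The upper bound for finite triangles}\label{upper finite}

We shall call a pair $(\alpha,\delta)$ \emph{attainable} if there are non-empty sets $\Omega_n\subseteq\F^n$, defined for infinitely many $n$, such that
\[
\log|\Omega_n|=(1-\delta)n+o(n)\quad\text{and}\quad\max_{x\in\Omega_n}|A_nf(x)-\alpha|\to0.
\]
By a diagonal argument the attainable pairs form a non-empty compact subset of $\R\times[0,1]$.

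\begin{prop}\label{attainable}
Every attainable pair satisfies $\alpha-\bar f\leq(\alpha_{\max}-\bar f)\delta^2$.
\end{prop}

This gives the upper bounds in Theorem \ref{main}. Indeed, let $\ell$ be the double limit involving $\limsup$. If $\ell\neq-\infty$ then $(\alpha,1-\ell)$ is attainable, and applying the proposition to $f$ and to $-f$ gives $\ell\leq1-\sqrt{\tau(\alpha)}$. Also, for any $\epsilon$ and $n_0$, the set $J^*(\alpha)$ is covered by the cylinders of the words counted by $N_n(\alpha,\epsilon)$ with $n\geq n_0$. Hence $\dimH J^*(\alpha)\leq1-\sqrt{\tau(\alpha)}$.

\subsection{Splitting a Triangle}

Let $q$ be a power of $p$. Given $x\in\Sigma$ and $P\in\F[t]$ we define the \emph{decimation} $x^{P,q}\in\Sigma$ by
\[
x^{P,q}(g):=x\big(P(t)g(t^q)\big)=x(Pg^q)\qquad\text{for }g\in\F[t],
\]
and we let $\PP_q:=\{t^u\Phi^v:0\leq u,v<q\}$. For $P=t^u\Phi^v$ we have
\begin{equation}\label{interleave}
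(x^{P,q})_{a,b}=x_{u+qa,\,v+qb}.
\end{equation}
Put $m:=\lfloor n/q\rfloor$. The cells $(u+qa,v+qb)$ with $0\leq u,v<q$ and $(a,b)\in T_m$ are distinct, and form a set lying between $T_{qm}$ and $T_{qm+qd}$. Thus
\begin{equation}\label{average of children}
A_nf(x)=\frac1{q^2}\sum_{P\in\PP_q}A_mf(x^{P,q})+O_q(1/n).
\end{equation}

Let $K:=\F(t^q)$ be the field of $q$th powers in $\F(t)$. Then $\F(t)$ has dimension $q$ over $K$, and any $q$ consecutive powers of $t$ form a basis. Suppose that $B$ is any $K$-basis consisting of polynomials. The $qm$ polynomials $Pt^{qj}$, with $P\in B$ and $0\leq j<m$, are linearly independent over $\F$, and all but $O_B(1)$ of them have degree less than $n$. Therefore
\begin{equation}\label{kernel}
\dim\ker\Big(\F^n\ni x\mapsto(x^{P,q}_{<m})_{P\in B}\Big)=O_B(1).
\end{equation}

\begin{lemma}\label{moments}
Suppose that the numbers $\delta_P\geq0$, for $P\in\PP_q$, satisfy $\sum_{P\in B}\delta_P\leq q\delta$ for every $K$-basis $B\subseteq\PP_q$. Then
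\[
\frac1{q^2}\sum_{P\in\PP_q}\delta_P^2\leq\delta^2\qquad\text{and}\qquad\frac1{q^2}\sum_{P\in\PP_q}\delta_P\leq\delta.
\]
If the second inequality is an equality then $\delta_P=\delta$ for all $P$.
\end{lemma}

\begin{proof}
For $z\geq0$ let $Z_z:=\{P:\delta_P>z\}$, and let $r(z)$ be the dimension of its span over $K$. Non-zero rational functions whose orders at some irreducible polynomial are distinct modulo $q$ are independent over $K$. The order of $t^u\Phi^v$ at $t$ is $u$. Since $\Phi$ is not a polynomial in $t^p$, it has an irreducible factor whose multiplicity $k$ is prime to $p$, and the order of $t^u\Phi^v$ there is $kv$. So at most $r(z)$ values of $u$, and at most $r(z)$ values of $v$, occur in $Z_z$. Hence $|Z_z|\leq r(z)^2$.

Run through $\PP_q$ in order of decreasing $\delta_P$, keeping each polynomial which is independent of those before it. This produces a basis $B$ with $|B\cap Z_z|=r(z)$ for all $z$, so that $\int_0^\infty r=\sum_{P\in B}\delta_P\leq q\delta$. Since $r$ is non-increasing we have $zr(z)\leq\int_0^zr$, and therefore
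\[
\sum_P\delta_P^2=\int_0^\infty2z|Z_z|\,dz\leq\int_0^\infty2r(z)\Big(\int_0^zr\Big)dz=\Big(\int_0^\infty r\Big)^2\leq q^2\delta^2.
\]
Also $|Z_z|\leq qr(z)$, which integrates to the second inequality. If the $\delta_P$ are not all equal then $0<|Z_z|<q^2$ on an interval. There $|Z_z|<qr(z)$, and so the inequality is strict.
\end{proof}

We shall need one more count, this time over $\F$.

\begin{lemma}\label{cells}
Let $Z\subseteq\N^2$ be finite, and suppose that the polynomials $t^{a+j}\Phi^b$, with $(a,b)\in Z$ and $0\leq j<d$, span a space of dimension $r$ over $\F$. Then $|Z|\leq r(r+1)/2d$.
\end{lemma}

\begin{proof}
Let $a_1>\dots>a_k$ be the first coordinates occurring in $Z$, and let $r_i$ be the dimension of the span of those polynomials for which $a\geq a_i$. The polynomials with $a>a_i$ are divisible by $t^{a_i+1}$, while $t^{a_i}\Phi^b$ is not. Hence $r_1<\dots<r_k=r$. The polynomials with $a=a_i$ have distinct degrees, so there are at most $r_i$ of them. Thus $d|Z|\leq r_1+\dots+r_k\leq r(r+1)/2$.
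\end{proof}

\subsection{Almost Independent Sums}

Let $s:=|E|\geq2$, and let $V$ be a finite dimensional vector space over $\F$. Given a family $\mathbf Y=(Y_e)_{e\in E}$ of $V$-valued random variables on a finite probability space, we put $Y_*:=\sum_ec_eY_e$ and
\[
\Delta(\mathbf Y):=H(Y_*)+\sum_{e\in E}H(Y_e)-\frac{s+1}sH(\mathbf Y).
\]
We define $\Delta(\mathbf Y\mid Z)$ by conditioning each entropy on $Z$, and for a linear map $g$ on $V$ we write $g\mathbf Y:=(gY_e)_{e\in E}$. A random variable is \emph{$\eta$-uniform} if its law is at total variation distance less than $\eta$ from the uniform law.

\begin{lemma}\label{defect}
The quantity $\Delta$ has the following properties.
\begin{enumerate}
\item[(i)] $\Delta(\mathbf Y)\geq0$, and $|H(Y_e)-H(Y_{e'})|\leq s\Delta(\mathbf Y)$ for $e,e'\in E$.
\item[(ii)] $\Delta(\mathbf Y)\geq\Delta(g\mathbf Y)+\Delta(\mathbf Y\mid g\mathbf Y)$ for every linear map $g$.
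\item[(iii)] If $V=\F$ and $\Delta(\mathbf Y)=0$ then $\mathbf Y$ is constant or uniform on $\F^E$.
\item[(iv)] For each $\eta>0$ there is $C(\eta)>0$ such that, if $V=\F$ and $\mathbf Y$ is not $\eta$-uniform, then $H(\mathbf Y)<\eta+C(\eta)\Delta(\mathbf Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $s$ of the $s+1$ variables $Y_j$, $j\in E\cup\{*\}$, determine $\mathbf Y$. So the numbers $I_j:=\sum_{i\neq j}H(Y_i)-H(\mathbf Y)$ are non-negative. Their sum is $s\Delta(\mathbf Y)$, and $H(Y_e)-H(Y_{e'})=I_{e'}-I_e$. This proves (i). Part (ii) follows from $H(\mathbf Y)=H(g\mathbf Y)+H(\mathbf Y\mid g\mathbf Y)$ and $H(Y_j)\geq H(gY_j)+H(Y_j\mid g\mathbf Y)$.

In (iii) every $I_j$ vanishes, so any $s$ of the variables are independent, and all have the same entropy. Suppose this entropy is positive. Then $Z:=\sum_{e\neq0}c_eY_e$ is not constant, and both $c_0Y_0$ and $c_0Y_0+Z$ are independent of $Z$. So the law of $c_0Y_0$ is invariant under a non-zero translation, and as $p$ is prime it is uniform. Hence all the $Y_e$ are uniform, and they are independent.

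Finally, the laws which are not $\eta$-uniform and have entropy at least $\eta$ form a compact set. By (iii) the continuous function $\Delta$ is bounded away from zero on this set, which gives (iv).
\end{proof}

\begin{lemma}[Conditioning]\label{conditioning}
Given $\mathbf Y$ and $\eta>0$, there are a subspace $W$ of the dual space $V^*$ and an event $G$ with
\[
\log\Prob(G)\geq-\eta\dim V-C(\eta)\Delta(\mathbf Y)
\]
such that, conditionally on $G$, the variable $g\mathbf Y$ is constant for every $g\in W$ and $\eta$-uniform for every $g\in V^*\setminus W$.
\end{lemma}

\begin{proof}
For an event $G$ of positive probability let $W(G)$ be the space of $g\in V^*$ for which $g\mathbf Y$ is constant on $G$. Let $H_G$ and $\Delta_G$ refer to the law conditioned on $G$. Choose $G$ so as to maximise
\[
\Psi(G):=\log\Prob(G)+\eta\dim W(G)-C(\eta)\Delta_G(\mathbf Y),
\]
and put $W:=W(G)$. Comparing $G$ with the whole space gives the bound on $\Prob(G)$.

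Suppose that $g\notin W$ and that $g\mathbf Y$ is not $\eta$-uniform on $G$. Split $G$ into pieces $G'$ according to the value of $g\mathbf Y$. Each $W(G')$ contains both $W$ and $g$. By Lemma \ref{defect}(ii), the average of $\Psi(G')$ with weights $\Prob(G'\mid G)$ is at least
\[
\Psi(G)-H_G(g\mathbf Y)+\eta+C(\eta)\Delta_G(g\mathbf Y).
\]
By Lemma \ref{defect}(iv) this exceeds $\Psi(G)$, a contradiction.
\end{proof}

\subsection{An Extremal Family}

We now prove Proposition \ref{attainable}. Subtracting a constant from $f$, we assume that $\bar f=0$, so that $\beta_L\geq\alpha_{\max}\geq0$ for every $L$. Fix $\lambda>0$ and let $(\alpha,\delta)$ be an attainable pair at which
\[
\Gamma(\alpha,\delta):=\alpha-\alpha_{\max}\delta^2-\lambda\delta
\]
is largest. It is enough to show that this pair satisfies
\begin{equation}\label{goal}
\alpha\leq\alpha_{\max}\delta^2.
\end{equation}
For then every attainable pair has $\alpha'-\alpha_{\max}\delta'^2\leq\Gamma(\alpha,\delta)+\lambda\delta'\leq\lambda$, and $\lambda$ is arbitrary.

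Let $\Omega_n$ be sets which attain $(\alpha,\delta)$. We fix a power $q>d$ of $p$, keep the notation $m=\lfloor n/q\rfloor$, and abbreviate $x^{P,q}$ to $x^P$. The number of values of $A_mf$ is at most polynomial in $n$. So, after shrinking $\Omega_n$ by a polynomial factor, we may assume that $A_mf(x^P)$ is constant on $\Omega_n$ for each $P\in\PP_q$. After passing to a subsequence, we may also assume that for each $P\in\PP_q$ the sets $\{x^P_{<m}:x\in\Omega_n\}$ attain some pair $(\alpha_P,\delta_P)$.

\begin{lemma}\label{all extremal}
We have $(\alpha_P,\delta_P)=(\alpha,\delta)$ for every $P\in\PP_q$.
\end{lemma}

\begin{proof}
By \eqref{average of children} the mean of the $\alpha_P$ is $\alpha$. By \eqref{kernel}, every $K$-basis $B\subseteq\PP_q$ satisfies $q(1-\delta)\leq\sum_{P\in B}(1-\delta_P)$. So Lemma \ref{moments} applies, and by maximality
\[
\Gamma(\alpha,\delta)\geq\frac1{q^2}\sum_P\Gamma(\alpha_P,\delta_P)\geq\Gamma(\alpha,\delta)+\lambda\Big(\delta-\frac1{q^2}\sum_P\delta_P\Big).
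\]
We are therefore in the case of equality in Lemma \ref{moments}, and $\delta_P=\delta$ for all $P$. Maximality now gives $\alpha_P\leq\alpha$ for all $P$, and hence $\alpha_P=\alpha$.
\end{proof}

Given a random word $X\in\F^n$ and $i\geq0$, we write
\[
Y_i:=X^{t^i}_{<m}\qquad\text{and}\qquad\mathbf Y_i:=(Y_{i+e})_{e\in E}.
\]
Note that $\sum_ec_eY_{i+e}=X^{t^i\Phi}_{<m}$.

\begin{lemma}\label{hereditary}
Suppose that $X$ is uniform on a set $\Omega_n'\subseteq\Omega_n$ with $\log|\Omega'_n|=(1-\delta)n+o(n)$. Then for each fixed $i\geq0$ we have $H(Y_i)=(1-\delta)m+o(n)$ and $\Delta(\mathbf Y_i)=o(n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{all extremal} we have $H(X^P_{<m})\leq(1-\delta)m+o(n)$ for $P\in\PP_q$. Since $x^{t^qP}=\sigma x^P$, the same bound holds for $P=t^j$ and $P=t^j\Phi$, for any fixed $j$. On the other hand, \eqref{kernel} gives
\[
H(Y_i,\dots,Y_{i+q-1})\geq H(X)-O(1)=q(1-\delta)m+o(n).
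\]
By subadditivity, any $k$ of these $q$ variables therefore have joint entropy $k(1-\delta)m+o(n)$. As $q>d$, this applies to $\mathbf Y_i$ with $k=s$. Hence $\Delta(\mathbf Y_i)\leq o(n)$.
\end{proof}

Take $X$ uniform on $\Omega_n$ and apply Lemma \ref{conditioning} to $\mathbf Y_0$. Here $V=\F^m$, and $V^*$ is the space of polynomials of degree less than $m$. We use a parameter $\eta_n$ which tends to zero so slowly that $C(\eta_n)\Delta(\mathbf Y_0)=o(n)$. This gives a subspace $W$ and a set $\Omega_n'\subseteq\Omega_n$ to which Lemma \ref{hereditary} applies. From now on $X$ is uniform on $\Omega_n'$, and $y:=X^1$ denotes its decimation by $P=1$. For polynomials $g$ of degree less than $m$ we have
\begin{equation}\label{dichotomy}
y(g)\text{ is constant if }g\in W,\qquad y(g)\text{ is $\eta_n$-uniform if }g\notin W.
\end{equation}

\begin{lemma}\label{thickening}
For each fixed $R$, the space $W^+:=W+tW+\dots+t^RW$ has dimension at most $\delta m+o(n)$.
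\end{lemma}

\begin{proof}
Let $h_i$ be the entropy of the restriction of the functional $Y_i$ to $W$, so that $h_0=0$. Apply Lemma \ref{defect}(i) and (ii), with $g$ the restriction map. Together with Lemma \ref{hereditary} they give
\[
|h_{i+e}-h_i|\leq s\Delta(\mathbf Y_i)=o(n)\qquad\text{for }e\in E.
\]
Since $\gcd E=1$, for every $i\geq0$ there are sums $i',i''$ of members of $E$ with $i+i'=i''$. Hence $h_i=o(n)$ for every fixed $i$.

Now $y(t^jg)=Y_{qj}(g)$ for $g\in W$, so the restriction of $y$ to $W^+$ has entropy at most $h_0+h_q+\dots+h_{qR}=o(n)$. The members of $W^+$ have degree less than $m+R$. Therefore
\[
(1-\delta)m+o(n)=H(Y_0)\leq H(y_{<m+R})\leq m+R-\dim W^++o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{attainable}]
Fix $L$, and let $\Pi$ be the product of all non-zero polynomials of degree less than $L$. Let $Z$ be the set of $(a,b)\in T_{m-L+1}$ such that $t^a\Phi^bg\in W$ for some non-zero $g$ of degree less than $L$. Take $R:=\deg\Pi+d$ in Lemma \ref{thickening}. Then $t^{a+j}\Phi^b\Pi\in W^+$ whenever $(a,b)\in Z$ and $0\leq j<d$. Multiplication by $\Pi$ is injective, so Lemma \ref{cells} gives
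\[
|Z|\leq(\delta^2+o(1))\,|T_{m-L+1}|.
\]

Suppose that $(a,b)\in T_{m-L+1}\setminus Z$. By \eqref{dichotomy}, every non-zero linear combination of the first $L$ digits of $\sigma^a\Phi(\sigma)^by$ is $\eta_n$-uniform. By Fourier inversion on $\F^L$, these digits are jointly $O_L(\eta_n)$-uniform. So the expectation of $A_Lf(\sigma^a\Phi(\sigma)^by)$ is $O_L(\eta_n)$. For $(a,b)\in Z$ it is at most $\beta_L$. Using Lemma \ref{all extremal} and \eqref{windows} we obtain
\[
\alpha=\lim_n\E A_mf(y)\leq\beta_L\delta^2.
\]
Letting $L\to\infty$ gives \eqref{goal}.
\end{proof}

\section{The upper bound for the level sets}\label{upper level}

Throughout this section we are in the Steinhaus case. We fix $\rho\in[0,2/3]$ and write $\tau:=\tau(\rho)$. Implied constants are absolute unless indicated otherwise.

\begin{prop}\label{packing}
$\dimP J(\rho)\leq1-Q^{-1}(\tau)$.
\end{prop}

\subsection{Bold Play}

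For $q=2$ the decimations of $x$ by $1$, $t$, $1+t$ and $t(1+t)$ are
\begin{equation}\label{four children}
(x_{2j})_j,\qquad(x_{2j+1})_j,\qquad(x_{2j}+x_{2j+1})_j,\qquad(x_{2j+1}+x_{2j+2})_j.
\end{equation}
We call these the \emph{children} of $x$. Since $(x^{P,q})^{P',2}=x^{PP'^q,2q}$, taking children $k$ times produces the decimations $x^{P,2^k}$, once for each $P\in\PP_{2^k}$. For $P\in\PP_q$ we have $\deg P\leq2q-2$, and so
\begin{equation}\label{determined}
x^{P,q}_{<r-1}\text{ is determined by }x_{<qr-1}.
\end{equation}
Accordingly, we shall regard the decimations of a word of length $qr-1$ as words of length $r-1$.

The \emph{deficiency} of a random word $Y$ of length $m$ is $D(Y):=m-H(Y)$. We use the same notation for a random word and for its law. Suppose that $Y$ has length $2r-1$, with children $Y^{(1)},\dots,Y^{(4)}$. By \eqref{four children}, any two children determine all but one of the digits of $Y$, except for the last two, which determine $Y$ once $Y_0$ is known. Hence $H(Y)\leq H(Y^{(i)})+H(Y^{(j)})+1$ for $i\neq j$. That is,
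\begin{equation}\label{pairs}
D(Y^{(i)})+D(Y^{(j)})\leq D(Y)\qquad\text{for }i\neq j.
\end{equation}
In particular the \emph{loss}
\[
\Lambda(Y):=D(Y)-\frac12\sum_{i=1}^4D(Y^{(i)})
\]
is non-negative.

\begin{lemma}\label{bold}
Let $q$ be a power of two and $Y$ a random word of length $qr-1$. Then
\[
\frac1{q^2}\sum_{P\in\PP_q}Q\Big(\frac{D(Y^{P,q})}r\Big)\leq Q\Big(\frac{D(Y)}{qr}\Big).
\]
\end{lemma}

\begin{proof}
We use the optimality of bold play (see \cite[Chapter 5]{DS} or \cite[Section 7]{Billingsley}), in the form
\[
\tfrac14Q(\delta_1)+\tfrac34Q(\delta_2)\leq Q\Big(\frac{\delta_1+\delta_2}2\Big)\qquad\text{for }0\leq\delta_2\leq\delta_1\leq1.
\]
By induction it suffices to treat $q=2$. Let $\delta_1\geq\dots\geq\delta_4$ be the four numbers $D(Y^{(i)})/r$. The mean of the $Q(\delta_i)$ is at most $\frac14Q(\delta_1)+\frac34Q(\delta_2)$, and $(\delta_1+\delta_2)/2\leq D(Y)/2r$ by \eqref{pairs}.
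\end{proof}

We next show that a word with small loss is locally almost constant or almost uniform. In the present case
\[
\Delta(\xi,\xi')=H(\xi)+H(\xi')+H(\xi+\xi')-\tfrac32H(\xi,\xi').
\]
For a random word $Y=(Y_0,\dots,Y_{m-1})$ we define
\[
\Theta(Y):=\sum_{i=0}^{m-2}\Delta(Y_i,Y_{i+1}\mid Y_{<i}).
\]

\begin{lemma}\label{loss}
If $Y$ has length $2r-1$ then $\Theta(Y)\leq2\Lambda(Y)+2$.
\end{lemma}

\begin{proof}
Number the children as in \eqref{four children}. Summing over $0\leq i\leq2r-3$, the chain rule gives
\[
\sum_iH(Y_i\mid Y_{<i})\leq H(Y),\qquad\sum_iH(Y_i,Y_{i+1}\mid Y_{<i})\geq2H(Y)-2.
\]
Treating even and odd $i$ separately, and dropping some of the conditioning, we also have
\begin{align*}
\sum_iH(Y_{i+1}\mid Y_{<i})&\leq H(Y^{(1)})+H(Y^{(2)})+1,\\
\sum_iH(Y_i+Y_{i+1}\mid Y_{<i})&\leq H(Y^{(3)})+H(Y^{(4)}).
\end{align*}
Thus $\Theta(Y)\leq\sum_jH(Y^{(j)})-2H(Y)+4=2\Lambda(Y)+2$.
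\end{proof}

\begin{lemma}\label{blocks}
Given $M\geq2$ and $\eta>0$ there is $c\in(0,1)$ such that every random word $Y$ of length $M$ with $\Theta(Y)<c$ either has $H(Y)<\eta$ or is $\eta$-uniform.
\end{lemma}

\begin{proof}
The quantity $\Theta$ is a continuous non-negative function of the law. By compactness it suffices to show that $Y$ is constant or uniform when $\Theta(Y)=0$. In that case, by Lemma \ref{defect}(iii), after any prefix of length at most $M-2$ and of positive probability, the next two digits are conditionally constant or conditionally uniform. Extending the prefix by one digit cannot change the alternative, because the two pairs have a digit in common. So the same alternative holds after every prefix.
\end{proof}

\subsection{Averages over Strips}

Fix $M\geq2$. For $l\geq1$ let $I_l$ be the set of integers $j$ with $lM-1\leq j<(l+1)M-1$. Given $y\in\Sigma$, we let $s_l(y)$ be the average of the signs $(-1)^{y_{a,b}}$ over the strip $\{(a,b):a+b\in I_l\}$. This strip has $M$ diagonals, each containing between $lM$ and $2lM$ cells.

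\begin{lemma}\label{strips}
The averages $s_l$ have the following properties.
\begin{enumerate}
\item[(i)] $-\frac13-O(1/M)\leq s_l(y)\leq1$ for every $y$.
\item[(ii)] If $y_{<lM-1}$ is fixed and $(y_j)_{j\in I_l}$ is uniform then $\E|s_l(y)|\leq2M^{-1/2}$.
\item[(iii)] If $|\rho_n(x)-\rho|\leq\zeta$ for all $n\geq qM-1$ then
\[
\frac1{q^2}\sum_{P\in\PP_q}s_l(x^{P,q})=1-2\rho+O(l\zeta+1/M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The signs at $(a,b)$, $(a+1,b)$ and $(a,b+1)$ have product $1$, so their sum is at least $-1$. Add this over all such triples inside the strip. All but $O(lM)$ of the cells are counted three times, and (i) follows.

Each entry on the diagonal $a+b=j$ is $y_j$ plus a function of $y_{<j}$. So in (ii) the sums of the signs along distinct diagonals are orthogonal, and $\E s_l(y)^2\leq M(2lM)^2/(lM^2)^2=4/M$.

For (iii), let $S_n(x):=(1-2\rho_n(x))|T_n|$ be the sum of the signs over $T_n$. The cells $(u+qa,v+qb)$ with $0\leq u,v<q$ and $(a,b)\in T_{r-1}$ lie in $T_{qr-1}$, and miss exactly $(q^2-q)r/2$ of its cells. For $r\geq M$, \eqref{interleave} therefore gives
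\[
\frac1{q^2}\sum_PS_{r-1}(x^{P,q})=\frac{S_{qr-1}(x)}{q^2}+O(r)=(1-2\rho)|T_{r-1}|+O(\zeta r^2+r).
\]
Subtract the case $r=lM$ from the case $r=(l+1)M$, and divide by the number of cells in the strip.
\end{proof}

\subsection{Choosing a Scale}

We now prove Proposition \ref{packing}. We may assume that $\tau>0$. Fix $0\leq\delta_*<Q^{-1}(\tau)$ and $\eta\in(0,1)$, and choose further constants in the following order.

Since $Q$ is continuous and $Q(1)=1$, there is $C>0$ such that
\begin{equation}\label{modulus}
1-Q(\delta)\leq\eta+C(1-\delta)\qquad\text{for }\delta\in[0,1].
\end{equation}
Choose $M\geq2$ with $M^{-1/2}\leq\eta$ and $2C/M\leq\eta$. Take $c$ from Lemma \ref{blocks}, choose an integer $N\geq8M/(c\eta)$, and put $\zeta:=\eta/(2^{N+1}N)$. The set $J(\rho)$ is covered by countably many sets of the form
\[
F:=\{x\in\Sigma:|\rho_n(x)-\rho|\leq\zeta\text{ for all }n\geq n_0\}.
\]
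So it suffices to show that each non-empty set of this form has upper box dimension at most $1-\delta_*+O_{\rho,\delta_*}(\eta)$.

Let $n=2^\kappa L_0M-1$, where $N\leq L_0<2N$ and $\kappa$ is large. Let $X$ be uniform on $\{x_{<n}:x\in F\}$. Consecutive values of $n+1$ have ratio at most $1+1/N\leq1+\eta$. Hence it suffices to prove that
\begin{equation}\label{entropy goal}
H(X)\leq(n+1)\big(1-\delta_*+O_{\rho,\delta_*}(\eta)\big).
\end{equation}

\begin{lemma}[Choosing a Scale]\label{scale}
We may write $n+1=qLM$, where $q\geq2^{\kappa-N}$ is a power of two and $L$ is an even integer with $N\leq L\leq2^{N+1}N$, in such a way that
\[
\frac1{q^2}\sum_{P\in\PP_q}\Lambda(X^{P,q})\leq\frac{LM}N.
\]
\end{lemma}

\begin{proof}
For $0\leq k\leq\kappa$ let $D_k:=2^{-k}\sum_PD(X^{P,2^k})$, where $P$ runs over $\PP_{2^k}$. Then $D_0\leq n$, $D_\kappa\geq0$ and
\[
D_k-D_{k+1}=2^{-k}\sum_P\Lambda(X^{P,2^k})\geq0.
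\]
So $D_k-D_{k+1}\leq n/N$ for some $k$ with $\kappa-N\leq k<\kappa$. Take $q:=2^k$ and $L:=2^{\kappa-k}L_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{packing}]
Take $q$ and $L$ from Lemma \ref{scale}, with $\kappa$ so large that $qM-1\geq n_0$. Choose $P\in\PP_q$ and $l\in\{1,\dots,L-1\}$ uniformly at random, independently of each other and of $X$. Let $Y:=X^{P,q}$, a word of length $LM-1$. Put $\theta:=s_l(Y)$ if $\rho\leq1/2$, and $\theta:=-3s_l(Y)$ if $\rho>1/2$. Since $l\zeta\leq\eta$, Lemma \ref{strips}(i) and (iii) give
\begin{equation}\label{theta}
\theta\leq1+O(\eta)\qquad\text{and}\qquad\E(\theta\mid X,l)=\tau+O(\eta).
\end{equation}

We first condition on the past of $Y$. Let $\nu$ be the conditional law of $(Y_j)_{j\in I_l}$ given $P$, $l$ and $Y_{<lM-1}$. For fixed $P$ and $l$, the expectation of $\Theta(\nu)$ is a sum of terms of $\Theta(X^{P,q})$, and different values of $l$ involve different terms. By Lemmas \ref{loss} and \ref{scale},
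\[
\E\Theta(\nu)\leq\frac{2LM/N+2}{L-1}\leq\frac{8M}N\leq c\eta.
\]
So $\Prob(\Theta(\nu)\geq c)\leq\eta$. Let $\chi$ be the indicator of the event $H(\nu)<\eta$. If $\chi=0$ and $\Theta(\nu)<c$ then $\nu$ is $\eta$-uniform, by Lemma \ref{blocks}. Lemma \ref{strips}(ii) now gives
\begin{equation}\label{free strips}
\E\big((1-\chi)|\theta|\big)=O(\eta).
\end{equation}

Next we condition on the past of $X$. Let $\omega$ be the conditional law, given $l$ and $X_{<qlM}$, of the $qM-1$ digits of $X$ which begin at position $qlM$. Let $\omega_P$ be its image under decimation by $P$, and put
\[
\delta:=\frac{D(\omega)}{qM},\qquad\delta_P:=\frac{D(\omega_P)}M=1-\frac{1+H(\omega_P)}M.
\]
Note that $\delta$ is a function of $X$ and $l$. By Lemma \ref{bold},
\begin{equation}\label{gamble}
\E\big(Q(\delta_P)\mid X,l\big)\leq Q(\delta).
\end{equation}
Now $\omega_P$ is the conditional law, given $P$, $l$ and $X_{<qlM}$, of the last $M-1$ of the digits $(Y_j)_{j\in I_l}$. By \eqref{determined} this conditioning is finer than that which defines $\nu$, and $\chi$ is measurable with respect to the coarser conditioning. Hence $\E(\chi H(\omega_P))\leq\E(\chi H(\nu))\leq1$. So $\E(\chi(1-\delta_P))\leq2/M$, and \eqref{modulus} gives
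\begin{equation}\label{frozen strips}
\E\big(\chi(1-Q(\delta_P))\big)\leq2\eta.
\end{equation}

By the first part of \eqref{theta} we have
\[
\theta\leq Q(\delta_P)+\chi(1-Q(\delta_P))+(1-\chi)|\theta|+O(\eta).
\]
Take expectations conditionally on $X$ and $l$, and use \eqref{theta} and \eqref{gamble}. The two middle terms on the right are non-negative, so \eqref{free strips} and \eqref{frozen strips} yield
\[
\E\max\{\tau-Q(\delta),0\}=O(\eta).
\]
Since $Q(\delta_*)<\tau$, Markov's inequality gives $\Prob(\delta\leq\delta_*)=O_{\rho,\delta_*}(\eta)$. Therefore $\E\delta\geq\delta_*-O_{\rho,\delta_*}(\eta)$. Finally, by the chain rule,
\[
H(X)\leq qM+(L-1)\big(1+\E H(\omega)\big)=qML-qM(L-1)\E\delta.
\]
As $1/L\leq\eta$, this proves \eqref{entropy goal}. The proposition follows on letting $\eta\to0$ and then $\delta_*\to Q^{-1}(\tau)$.
\end{proof}

\section{Proof of the lower bounds}\label{lower}

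\subsection{Inserting a Block}

We return to a general indecomposable rule and complete the proof of Theorem \ref{main}. Replacing $f$ by $-f$ if necessary, we may suppose that $\alpha\geq\bar f$. Put $\delta:=\sqrt{\tau(\alpha)}$.

\begin{lemma}\label{insertion}
Let $n\to\infty$ along a sequence, and let $\ell$ and $n'\leq n-\ell$ be non-negative integers with $\ell/n\to\delta$ and $n'/n\to0$. Let $X\in\F^n$ be a random word whose last $\ell$ digits form a fixed word maximising $A_\ell f$, and whose digits $X_a$ with $n'\leq a<n-\ell$ are independent and uniform. Then $A_nf(X)\to\alpha$ in probability.
\end{lemma}

\begin{proof}
The cells of $T_n$ with $a\geq n-\ell$ form a copy of $T_\ell$, and contribute $\delta^2\alpha_{\max}+o(1)$ to the average. Those with $a<n'$ contribute $o(1)$. For each remaining cell, $X_{a,b}$ is $c_0^bX_a$ plus a function of later digits. So these entries are uniform, and two of them are independent when their values of $a$ differ. Their contribution has mean $(1-\delta^2)\bar f+o(1)$ and variance $O(1/n)$. Finally $\delta^2\alpha_{\max}+(1-\delta^2)\bar f=\alpha$.
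\end{proof}

Taking $n'=0$ and $\ell=\lfloor\delta n\rfloor$, we obtain $N_n(\alpha,\epsilon)\geq\frac12p^{(1-\delta)n}$ for all large $n$.

Now let $n_k:=k!$ and $\ell_k:=\lfloor\delta(n_k-n_{k-1})\rfloor$ for $k\geq2$. Define a random sequence $X\in\Sigma$ by placing a maximiser of $A_{\ell_k}f$ in the positions $[n_k-\ell_k,n_k)$, for every $k$, and choosing all other digits independently and uniformly. By Lemma \ref{insertion}, a subsequence of $A_{n_k}f(X)$ converges to $\alpha$ almost surely, so $X\in J^*(\alpha)$ almost surely. At most $\delta n$ of the first $n$ digits are prescribed, so every cylinder of length $n$ has probability at most $p^{-(1-\delta)n}$. The mass distribution principle gives $\dimH J^*(\alpha)\geq1-\delta$. Theorem \ref{main} is proved.

\subsection{Measures of Largest Entropy}

For the rest of the paper we are in the Steinhaus case.

\begin{lemma}\label{dimension of measure}
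If $\mu\in\mathcal E$ and $\mu([1])=\rho$ then $\dimH J(\rho)\geq h_\mu(\sigma)$.
\end{lemma}

\begin{proof}
The sets $T_n$ form an increasing F{\o}lner sequence with $|T_n-T_n|=O(|T_n|)$. Along such a sequence the pointwise ergodic theorem holds for $\mathbb Z^2$-actions \cite[Section 6.4]{Krengel}. Applying it to the natural extension gives $\mu(J(\rho))=1$. By the Shannon--McMillan--Breiman theorem, the local dimension of $\mu$ exists almost everywhere and has integral $h_\mu(\sigma)$. It is therefore at least $h_\mu(\sigma)$ on a subset of $J(\rho)$ of positive measure, and the lemma follows from the mass distribution principle.
\end{proof}

In view of Proposition \ref{packing} and Lemma \ref{dimension of measure}, the next proposition completes the proof of Theorem \ref{spectrum}.

\begin{prop}\label{optimal measure}
For every $\rho\in[0,2/3]$ there is $\mu\in\mathcal E$ with $\mu([1])=\rho$ and $h_\mu(\sigma)\geq1-Q^{-1}(\tau(\rho))$.
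\end{prop}

Given an integer with binary expansion $i=\sum_ki_k2^k$, let $\phi(i):=\sum_ki_k2^{-k-1}$. For $\delta\in[0,1]$ let $\lambda_\delta$ be the product measure on $\Sigma$ under which the $i$th digit is zero if $\phi(i)<\delta$, and uniform otherwise. Thus $\lambda_0$ is the uniform measure and $\lambda_1$ is the point mass at zero.

\begin{lemma}\label{bold measure}
Let $Z$ have law $\lambda_\delta$ and let $q=2^k$. Among the decimations $Z^{P,q}$ with $P\in\PP_q$, a proportion $Q(\delta)+O((3/4)^k)$ have law $\lambda_1$, and a proportion $1-Q(\delta)+O((3/4)^k)$ have law $\lambda_0$.
\end{lemma}

\begin{proof}
We have $\phi(2j)=\phi(j)/2$ and $\phi(2j+1)=(1+\phi(j))/2$. By \eqref{four children}, the children of $Z$ therefore have laws
\[
\lambda_{2\delta},\lambda_0,\lambda_0,\lambda_0\quad\text{if }\delta\leq\tfrac12,\qquad\lambda_1,\lambda_{2\delta-1},\lambda_{2\delta-1},\lambda_{2\delta-1}\quad\text{if }\delta\geq\tfrac12.
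\]
By induction and \eqref{Q equation}, each $Z^{P,q}$ has a law $\lambda_{\delta_P}$, and the mean of the $Q(\delta_P)$ is $Q(\delta)$. The parameters $0$ and $1$ are passed on to all four children, and every parameter has at least one child with parameter $0$ or $1$. So $\delta_P\in\{0,1\}$ for all but a proportion $(3/4)^k$ of the $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal measure}]
Put $\delta:=Q^{-1}(\tau(\rho))$. If $\rho\leq1/2$, let $\OO:=\{0\}$ and $\rho^*:=0$. Otherwise let $\OO$ consist of the three shifts of $011011\cdots$, and let $\rho^*:=2/3$. In both cases
\begin{equation}\label{mixture}
Q(\delta)\rho^*+\tfrac12(1-Q(\delta))=\rho.
\end{equation}
In the second case $\OO$ is the set of non-zero functionals on the field $\F[t]/(1+t+t^2)$. Squaring, and multiplication by $t$ or by $1+t$, are linear bijections of this field. So in both cases $\OO$ is preserved by $\sigma$, by $1+\sigma$ and by taking children, and $\rho_n=\rho^*+O(1/n)$ on $\OO$.

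Fix $x^*\in\OO$, let $Z$ have law $\lambda_\delta$, and put
\[
X:=x^*+Z,\qquad X^{(a,b)}:=\sigma^a(1+\sigma)^bX.
\]
Let $q=2^k$. By \eqref{interleave}, the decimations of $X^{(a,b)}$ by the members of $\PP_q$ are obtained by permuting those of $X$ and applying powers of $\sigma$ and $1+\sigma$. These two maps preserve both $\OO$ and $\lambda_0$. So by Lemma \ref{bold measure}, up to errors $O((3/4)^k)$, a proportion $Q(\delta)$ of the decimations lie in $\OO$, and the others have law $\lambda_0$. Under $\lambda_0$ the entries of the triangle are pairwise independent, so $\int|\rho_m-\frac12|\,d\lambda_0=O(1/m)$. From \eqref{average of children} and \eqref{mixture} we conclude that, uniformly in $a$ and $b$,
\begin{equation}\label{uniform density}
\E|\rho_n(X^{(a,b)})-\rho|\leq O((3/4)^k)+O_k(1/n).
\end{equation}

The $i$th digit of $X^{(a,b)}$ is $X_{a+b+i}$ plus a function of earlier digits of $X$. When $\phi(a+b+i)\geq\delta$ it is therefore uniform, conditionally on the earlier digits of $X^{(a,b)}$. On any $2^k$ consecutive integers, $\phi$ takes one value in each dyadic subinterval of $[0,1)$ of length $2^{-k}$. Hence
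\begin{equation}\label{uniform entropy}
H\big(X^{(a,b)}_{<2^k}\big)\geq(1-\delta)2^k-1.
\end{equation}

Average the laws of $X^{(a,b)}$ over $0\leq a,b<R$, and let $\mu'$ be a weak* accumulation point as $R\to\infty$. Then $\mu'$ is invariant under $\sigma$ and $1+\sigma$. By \eqref{uniform entropy} and the concavity of entropy, $h_{\mu'}(\sigma)\geq1-\delta$. By \eqref{uniform density}, $\int|\rho_n-\rho|\,d\mu'\to0$.

Now decompose $\mu'$ into components $\mu\in\mathcal E$. Each satisfies $|\mu([1])-\rho|\leq\int|\rho_n-\rho|\,d\mu$ for all $n$, so almost every component has $\mu([1])=\rho$. Entropy on the full shift is affine and upper semi-continuous, so $h_{\mu'}(\sigma)$ is the average of the entropies of the components. Therefore some component has both $\mu([1])=\rho$ and $h_\mu(\sigma)\geq1-\delta$.
\end{proof}

\end{document}
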